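\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dperf}{\mathcal{D}^{\mathrm{perf}}}
\newcommand{\MMod}{\text{--}\mathrm{Mod}}
\newcommand{\cohmu}{\mu^{coh}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\und}[1]{\underline{#1}}

\begin{document}

\title[A short proof of wildness]{A short proof that equivariant $H\und{\F}_p$-modules are wild}
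\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and a field $k$ of characteristic $p$. Grevstad and May proved that if some quotient of $G$ is a $p$-group with more than two elements, then the cohomological Mackey algebra of $G$ is derived wild, so that compact $G$-equivariant $H\und{k}$-modules are wild. We give a short proof with no separate cases. A three-term complex records a subspace of a vector space, and splicing copies of it records a module over any finitely generated algebra. The verification comes down to four equations. A variant of the construction shows that, over any field of characteristic $p$, it suffices for a Sylow $p$-subgroup of $G$ to have more than two elements.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ordinary equivariant cohomology for a finite group $G$ takes its coefficients in a Mackey functor. For a field $k$, the constant Mackey functor $\und{k}$ gives an Eilenberg--MacLane ring spectrum $H\und{k}$. By work of Schwede and Shipley \cite{SS03}, its compact modules correspond to perfect complexes over a finite dimensional algebra, the cohomological Mackey algebra $\cohmu_k(G)$. Dugger, Hazel, and May \cite{DHM} classified these complexes for $G=C_2$ and $k=\F_2$. Grevstad and May \cite{GM25} then showed that for all larger $p$-groups the problem in characteristic $p$ is wild: it contains the classification of finite dimensional modules over every finite dimensional algebra. The purpose of this paper is to give a simpler proof of their main result \cite[Theorems~1.2 and~1.3]{GM25}.

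\begin{theorem}[\emph{cf.}\ Theorem~\ref{thm:main}]\label{thm:intro-main}
Suppose $k$ has characteristic $p$ and some quotient of $G$ is a $p$-group with more than two elements. Then $\cohmu_k(G)$ is derived wild, and the homotopy category of compact $G$-equivariant $H\und{k}$-modules is wild.
\end{theorem}

The theorem reduces at once to the derived wildness of a small group algebra, and the difficulty lies there. Over algebraically closed fields, Bekkert, Drozd, and Futorny \cite[Theorem~A]{BDF09} determined the derived wild local algebras, using the theory of bocses for $k[t]/(t^n)$. Grevstad and May made that argument explicit, corrected it for $n=3$, and extended it to all fields \cite[Sections~3.1 and~5.2]{GM25}. They pass from an arbitrary algebra to the free algebra on two generators, then to a quiver with three vertices, and then to a seven-term complex whose chain maps have nineteen matrix components. The Klein four group is handled by a second complex.

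We use a single three-term complex instead. Let $R$ be a commutative local algebra, let $z$ be a nonzero element of its socle, and let $y$ be a nonunit that is not a multiple of $z$. To an inclusion of vector spaces $\iota\colon U\to V$ we attach
\[
R\otimes V\xrightarrow{\begin{psmallmatrix}y\\0\end{psmallmatrix}}
(R\otimes V)\oplus(R\otimes U)
\xrightarrow{\begin{psmallmatrix}z&\;y\iota\end{psmallmatrix}}R\otimes V.
\]
Modulo the maximal ideal, an endomorphism of this complex induces the same map of $V$ at both ends, and that map preserves $U$. Joining several such complexes end to end by $z$ therefore records any finite list of subspaces of $V$. A module is recorded by such a list, using the graphs of the generators. No auxiliary wild algebra is needed, and cyclic and noncyclic groups are treated together. The resulting complexes are longer than those of \cite{GM25}, but only one block has to be examined.

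Several ingredients are borrowed. Encoding modules by subspaces is classical, see Brenner \cite{Bre67}. The reduction to a group algebra is that of \cite{GM25}, as is the practice of reducing chain maps modulo the radical. Differentials built from a socle element and one further element occur in both \cite{BDF09} and \cite{GM25}. The closest earlier construction is the comb-shaped complex in \cite[Lemma~3.3]{BDF09}, which needs two distinct arrows in the quiver of the algebra and so does not apply to $k[t]/(t^n)$. The new point is the first differential $y$ above, which makes a comb work even when $z$ is a multiple of $y$ (see Remark~\ref{rem:why}).

Commutativity can be traded for a trace, and then the construction applies to symmetric algebras. This gives a stronger statement.

\begin{theorem}[\emph{cf.}\ Theorem~\ref{thm:sylow}]\label{thm:intro-sylow}
Suppose $k$ has characteristic $p$. If a Sylow $p$-subgroup of $G$ has more than two elements, then $kG$, $\cohmu_k(G)$, and the Mackey algebra $\mu_k(G)$ are derived wild. If $p=2$, then $\mu_k(C_2)$ is also derived wild.
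\end{theorem}

For algebraically closed $k$, the assertion about $\cohmu_k(G)$ is one direction of \cite[Theorem~1.4]{GM25}, obtained there by induction, restriction, and a dimension argument. The other direction, which we do not reprove, shows that the hypothesis on the Sylow subgroup is sharp. Theorem~\ref{thm:intro-sylow} also contains \cite[Theorem~1.5]{GM25} on Mackey algebras of nontrivial $p$-groups.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the definitions and two standard lemmas. Section~\ref{sec:local} contains the construction, and Section~\ref{sec:mackey} deduces Theorem~\ref{thm:intro-main}. Section~\ref{sec:general} proves Theorem~\ref{thm:intro-sylow} and is not needed for the main result.

\subsection*{Notation and conventions}
The field $k$ is arbitrary, $G$ is a finite group, and $\otimes$ means $\otimes_k$. Algebras are associative unital $k$-algebras, and modules are left modules. For a finite dimensional algebra $\Lambda$, we take $\Dperf(\Lambda)$ to be the homotopy category of bounded complexes of finitely generated projective modules. Idempotents split in this category, so a nonzero object is indecomposable exactly when its only idempotent endomorphisms are $0$ and $1$.

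\section{Preliminaries}\label{sec:prelim}

\subsection{Derived representation type}
We use Drozd's definition \cite[Definition~1.2]{Dro04}, read over an arbitrary field. It implies the one in \cite{GM25}, where $\Gamma$ is finite dimensional.

\begin{definition}[Derived wild]
Let $\Lambda$ be a finite dimensional algebra. A bounded complex $X$ of finitely generated projective $\Lambda\otimes\Gamma^{\op}$-modules is a \emph{strict family} over the algebra $\Gamma$ if, for all finite dimensional $\Gamma$-modules $M$ and $M'$, the following hold in $\Dperf(\Lambda)$:
\begin{enumerate}
\item $X\otimes_\Gamma M\cong X\otimes_\Gamma M'$ if and only if $M\cong M'$, and
\item $X\otimes_\Gamma M$ is indecomposable if and only if $M$ is.
\end{enumerate}
The algebra $\Lambda$ is \emph{derived wild} if it has a strict family over every finitely generated algebra.
\end{definition}

The next lemma appears in both \cite{BDF09} and \cite{GM25}.

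\begin{lemma}\label{lem:corner}
Let $e\in\Lambda$ be an idempotent. If $e\Lambda e$ is derived wild, then $\Lambda$ is derived wild.
\end{lemma}

\begin{proof}
The functor $\Lambda e\otimes_{e\Lambda e}-$ sends $e\Lambda e$ to $\Lambda e$ and identifies their endomorphism rings. It is therefore fully faithful on finitely generated projectives, and hence on $\Dperf(e\Lambda e)$. It also commutes with $-\otimes_\Gamma M$ and sends $e\Lambda e\otimes\Gamma$ to the projective bimodule $\Lambda e\otimes\Gamma$. So it preserves strict families.
\end{proof}

\subsection{Mackey algebras and Eilenberg--MacLane spectra}
Mackey functors over $k$ are the modules over the Mackey algebra $\mu_k(G)$, and $\und{k}$-modules are the modules over its quotient $\cohmu_k(G)$, see \cite[Sections~3 and~16]{TW95}. Yoshida's theorem \cite[Theorem~4.3]{Yos83} identifies the latter as
\[
\cohmu_k(G)\cong\End_{kG}\Bigl(\,\bigoplus_{H\le G}k[G/H]\Bigr)^{\op}.
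\]
If $N$ is normal in $G$ and $e$ is the projection onto the summand $k[G/N]$, then
\begin{equation}\label{eq:corner}
e\,\cohmu_k(G)\,e\cong\End_{kG}(k[G/N])^{\op}\cong k[G/N].
\end{equation}
The link to topology is the equivalence
\begin{equation}\label{eq:SS}
\Dperf(\cohmu_k(G))\simeq\Ho(H\und{k}\MMod)^{\omega}
\end{equation}
with the compact $H\und{k}$-modules, which comes from \cite{SS03}. As in \cite{GM25}, the right-hand side is called \emph{wild} when $\cohmu_k(G)$ is derived wild.

\subsection{Modules as systems of subspaces}\label{sec:subspaces}
Let $\Gamma$ be a finitely generated algebra. Choose generators $\gamma_1,\dots,\gamma_n$, padding the list so that $\gamma_1=0$ and $\gamma_2=1$. For a $\Gamma$-module $M$, put
\[
V=M\oplus M,\qquad U_0=0\oplus M,\qquad
U_i=\{(m,\gamma_im)\mid m\in M\}\quad(1\le i\le n).
\]
Define $V'$ and $U_i'$ in the same way from a second module $M'$.

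\begin{lemma}\label{lem:graphs}
If $\varphi\colon V\to V'$ is linear and $\varphi(U_i)\subseteq U_i'$ for all $i$, then $\varphi=\theta\oplus\theta$ for a $\Gamma$-linear map $\theta\colon M\to M'$.
\end{lemma}

\begin{proof}
The conditions for $i=0,1$ say that $\varphi=\theta\oplus\theta'$. The remaining ones say that $\theta'\gamma_i=\gamma_i\theta$, and $i=2$ gives $\theta'=\theta$.
\end{proof}

\section{Derived wild local algebras}\label{sec:local}

In this section we prove the following.

\begin{theorem}\label{thm:local}
Let $R$ be a finite dimensional commutative local algebra with residue field $k$. If $\dim R\ge3$, then $R$ is derived wild.
\end{theorem}

The maximal ideal $\m$ is nilpotent and has dimension at least two. So we can choose
\[
0\ne z\in\m\quad\text{with}\quad z\m=0,
\qquad\text{and}\qquad y\in\m\setminus kz.
\]
For instance, if $R=k[t]/(t^3)$ we may take $y=t$ and $z=t^2$.

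For a vector space $V$, write $RV=R\otimes V$. For an $R$-linear map $f\colon RV\to RV'$, write $\bar f\colon V\to V'$ for its reduction modulo $\m$. We have the cancellation rule
\begin{equation}\label{eq:cancel}
\text{if $zf=0$, or if $yf=zb$ for some map $b$, then $\bar f=0$.}
\end{equation}
Indeed, a unit among the matrix entries of $f$ would force $z=0$ in the first case and $y\in zR=kz$ in the second.

\subsection{One subspace}

\begin{definition}[Block]
The \emph{block} $B(V,U)$ of an inclusion of vector spaces $\iota\colon U\to V$ is the complex
\[
RV\xrightarrow{\begin{psmallmatrix}y\\0\end{psmallmatrix}}
RV\oplus RU
\xrightarrow{\begin{psmallmatrix}z&\;y\iota\end{psmallmatrix}}RV.
\]
\end{definition}

\begin{lemma}\label{lem:block}
Let $(f,g,h)\colon B(V,U)\to B(V',U')$ be a chain map, and put $\varphi=\bar f$. Then
\[
\bar h=\varphi,\qquad \varphi(U)\subseteq U',\qquad
\bar g=\begin{pmatrix}\varphi&*\\0&\varphi|_U\end{pmatrix}.
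\]
\end{lemma}

\begin{proof}
Write $g=\begin{psmallmatrix}a&b\\c&u\end{psmallmatrix}$. The two squares of the chain map commute exactly when
\[
ya=yf,\qquad yc=0,\qquad zh=za+\iota'yc,\qquad yh\iota=zb+y\iota'u.
\]
The second equation turns the third into $zh=za$. Applying \eqref{eq:cancel} to each equation now gives
\[
\bar a=\bar f,\qquad \bar c=0,\qquad \bar h=\bar a,\qquad \bar h\iota=\iota'\bar u.\qedhere
\]
\end{proof}

\subsection{Splicing the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\Gamma$ be a finitely generated algebra. Given a $\Gamma$-module $M$, take $V$ and $U_0,\dots,U_n$ as in Section~\ref{sec:subspaces}, and form
\[
X(M)=\Bigl(B(V,U_0)\xrightarrow{\;z\;}B(V,U_1)\xrightarrow{\;z\;}\cdots
\xrightarrow{\;z\;}B(V,U_n)\Bigr).
\]
Here the blocks are placed end to end, giving $3(n+1)$ terms, and each displayed arrow is multiplication by $z$ from the last term of one block to the first term of the next. This is a complex because $zy=z^2=0$, and $X$ is an additive functor of $M$.

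For $M=\Gamma$, the spaces $V$ and $U_i$ are free right $\Gamma$-modules of ranks two and one, and the inclusions are right $\Gamma$-linear. Thus $X(\Gamma)$ is a complex of finitely generated free $R\otimes\Gamma^{\op}$-modules, and $X(\Gamma)\otimes_\Gamma M\cong X(M)$. We show that this family is strict.

Let $M$ and $M'$ be finite dimensional, and let $\Phi\colon X(M)\to X(M')$ be a chain map. By Lemma~\ref{lem:block}, $\bar\Phi$ is the same map $\varphi_i\colon V\to V'$ at both ends of the $i$th block, and $\varphi_i(U_i)\subseteq U_i'$. Applying \eqref{eq:cancel} to the squares between the blocks gives $\varphi_0=\dots=\varphi_n$. By Lemma~\ref{lem:graphs}, this common map is $\theta\oplus\theta$ for a $\Gamma$-linear map
\[
\Delta(\Phi):=\theta\colon M\to M'.
\]
The assignment $\Delta$ respects sums, composites, and identities. It kills null-homotopic maps, since all differentials vanish modulo $\m$. Hence it is defined on morphisms in $\Dperf(R)$, and $X(M)\cong X(M')$ implies $M\cong M'$. In particular $X(M)$ is nonzero when $M$ is, so $X(M)$ is decomposable when $M$ is.

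Finally, let $M$ be indecomposable and let $\Phi$ represent an idempotent endomorphism of $X(M)$ in $\Dperf(R)$. Then $\Delta(\Phi)$ is $0$ or $1$. Replacing $\Phi$ by $1-\Phi$ if necessary, assume it is $0$. The triangular form in Lemma~\ref{lem:block} gives $\bar\Phi^2=0$. Since $\m$ is nilpotent, so is $\Phi$, and a nilpotent idempotent is zero. Thus $X(M)$ is indecomposable.
\end{proof}

\begin{remark}\label{rem:why}
The first differential of a block is there to force $yc=0$. If it were $z$ in place of $y$, we would only know that $\bar c=0$. For $R=k[t]/(t^3)$ with $y=t$ and $z=t^2$, the term $\iota'yc$ could then be a nonzero multiple of $z$, and $\bar h$ could differ from $\bar f$. The construction also shows where $C_2$ is exceptional: in characteristic two, the maximal ideal of $kC_2$ is $kz$, so there is no element $y$.
\end{remark}

\section{Derived wildness of cohomological Mackey functors}\label{sec:mackey}

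The theorem of Grevstad and May now follows.

\begin{theorem}\label{thm:main}
Suppose $k$ has characteristic $p$ and some quotient of $G$ is a $p$-group with more than two elements. Then $\cohmu_k(G)$ is derived wild, and the homotopy category of compact $G$-equivariant $H\und{k}$-modules is wild.
\end{theorem}

\begin{proof}
A finite $p$-group has a quotient of every order dividing its own. So $G$ has a quotient $G/N$ with more than two elements whose order is $p$ or $p^2$. This group is abelian, and $k[G/N]$ is a commutative local algebra with residue field $k$ and dimension at least three. It is derived wild by Theorem~\ref{thm:local}. By \eqref{eq:corner} and Lemma~\ref{lem:corner}, so is $\cohmu_k(G)$. The statement about $H\und{k}$-modules follows from \eqref{eq:SS}.
\end{proof}

\section{Arbitrary finite groups and the Mackey algebra}\label{sec:general}

A group need not have a nontrivial $p$-group as a quotient. To treat all groups, we carry out the same construction over $kG$ itself, using that it is a symmetric algebra.

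\subsection{Symmetric algebras}
Let $\Lambda$ be a finite dimensional symmetric algebra, and let $T$ and $T'$ be indecomposable projective modules. We use the following standard facts, see for example \cite{SY11}.
\begin{enumerate}
\item Every endomorphism of $T$ is invertible or nilpotent.
\item The module $T$ is injective, and its socle is isomorphic to its simple top $T/\rad T$. Hence a non-isomorphism $T\to T'$ kills $\soc T$ and has image in $\rad T'$.
\item The symmetrizing form gives linear forms $\tau$ on the rings $\End(T)$ such that $\tau(rs)=\tau(sr)$ is a nondegenerate pairing between $\Hom(T,T')$ and $\Hom(T',T)$.
\end{enumerate}

Write $TV=T\otimes V$. Say that $f\colon TV\to TV'$ \emph{covers} a linear map $\varphi\colon V\to V'$ if all matrix entries of $f-1\otimes\varphi$ lie in $\rad\End(T)$. There is at most one such $\varphi$. If the top of $T$ is one dimensional there is exactly one, denoted $\bar f$. The next lemma replaces \eqref{eq:cancel}.

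\begin{lemma}\label{lem:cancel}
Let $S$ be either $0$ or $\soc T'$, and let $d\colon T\to T'$ have image not contained in $S$. Suppose $f\colon TV\to TV'$ and $f'\colon T'V\to T'V'$ are such that $f'd-df$ has image in $S\otimes V'$. Then $f$ covers $\varphi$ if and only if $f'$ does.
\end{lemma}

\begin{proof}
Subtracting $1\otimes\varphi$ from both maps, we may assume $\varphi=0$. Corresponding entries $s$ of $f$ and $s'$ of $f'$ satisfy $s'd\equiv ds$ modulo maps into $S$. Every endomorphism of $T'$ preserves $S$, so $(s')^jd\equiv ds^j$ for all $j$. If one of $s,s'$ were nilpotent and the other invertible, we would get $d\equiv0$, contrary to the hypothesis.
\end{proof}

Over an algebraically closed field, Bautista \cite{Bau07} showed that a self-injective algebra is either derived discrete or derived wild. The following proposition gives explicit families over any field for the algebras we need.

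\begin{proposition}\label{prop:symmetric}
Suppose the symmetric algebra $\Lambda$ has a projective module $P$ with one dimensional top and $\dim P\ge3$. Then $\Lambda$ is derived wild.
\end{proposition}

\begin{proof}
We have $\dim\rad P\ge2$ and $\dim\soc P=1$. So there is an indecomposable projective $Q$ and a map $y\colon Q\to P$ whose image lies in $\rad P$ but not in $\soc P$. Neither $P$ nor $Q$ is simple. Choose endomorphisms $z$ of $P$ and $z'$ of $Q$ whose images are the socles. These are non-isomorphisms, and by (2) each of them composes to zero, on either side, with any non-isomorphism of indecomposable projectives. In particular $z\End(P)=kz$, so $\tau(z)\ne0$ by (3). Choose also a nonzero non-isomorphism $w\colon P\to Q$. If $Q\cong P$, then $z$ provides one. Otherwise any nonzero map will do, and one exists by (3).

Now take $B(V,U)$ to be the complex
\[
QV\xrightarrow{\begin{psmallmatrix}y\\0\end{psmallmatrix}}
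PV\oplus QU
\xrightarrow{\begin{psmallmatrix}z&\;y\iota\end{psmallmatrix}}PV.
\]
In the notation of Lemma~\ref{lem:block}, a chain map between two blocks satisfies
\[
ay=yf,\qquad cy=0,\qquad hz=za+\iota'yc,\qquad (h\iota)y=zb+y(\iota'u).
\]
Apply $\tau$ to each entry of the third equation. Since $\tau(yc)=\tau(cy)=0$, this gives $\tau(z)\bar h=\tau(z)\bar a$. Thus $a$ and $h$ cover the same map $\varphi$. By Lemma~\ref{lem:cancel}, the first equation shows that $f$ covers $\varphi$, and the fourth that $\iota'u$ covers $\varphi\iota$. Composing $\iota'u$ with $V'\to V'/U'$ shows that $\varphi(U)\subseteq U'$, and then $u$ covers $\varphi|_U$. By the second equation, no entry of $c$ is an isomorphism. So the conclusion of Lemma~\ref{lem:block} holds for the maps induced on tops.

Define $X(M)$ from $B(V,U_0),\dots,B(V,U_n)$ as before, but join the last term of each block to the first term of the next by
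\[
PV\xrightarrow{\;z\;}PV\xrightarrow{\;w\;}QV\xrightarrow{\;z'\;}QV,
\]
inserting two new terms. Every composite of two consecutive differentials vanishes, since each of its summands is a product of $z$ or $z'$ with a non-isomorphism. Again $X(M)\cong X(\Gamma)\otimes_\Gamma M$, and the terms of $X(\Gamma)$ are finite sums of the projective bimodules $P\otimes\Gamma$ and $Q\otimes\Gamma$.

Let $\Phi\colon X(M)\to X(M')$ be a chain map. Lemma~\ref{lem:cancel}, applied to $z$, $w$, and $z'$, shows that all blocks yield the same $\varphi$ and that $\Phi$ covers $\varphi$ on the inserted terms. By Lemma~\ref{lem:graphs}, $\varphi=\theta\oplus\theta$ for a $\Gamma$-linear map $\theta=\Delta(\Phi)$. As before, $\Delta$ respects sums, composites, and identities. It kills null-homotopic maps because all differentials vanish on tops. If $\Phi$ is an endomorphism with $\Delta(\Phi)=0$, then $\Phi^2$ vanishes on tops, so $\Phi$ is nilpotent. These are the properties from which strictness was deduced in the proof of Theorem~\ref{thm:local}.
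\end{proof}

\subsection{Group algebras and Mackey algebras}

\begin{theorem}\label{thm:sylow}
Suppose $k$ has characteristic $p$. If a Sylow $p$-subgroup of $G$ has more than two elements, then $kG$, $\cohmu_k(G)$, and $\mu_k(G)$ are derived wild. If $p=2$, then $\mu_k(C_2)$ is also derived wild.
\end{theorem}

\begin{proof}
The algebra $kG$ is symmetric. The projective cover $P$ of the trivial module is free over a Sylow $p$-subgroup, so $\dim P\ge3$, and $kG$ is derived wild by Proposition~\ref{prop:symmetric}. Let $e$ be the idempotent attached to the trivial subgroup. Then $e\cohmu_k(G)e\cong kG$ by \eqref{eq:corner}. Also $e\mu_k(G)e\cong kG$, since the conjugation maps form a basis of this algebra \cite[Section~3]{TW95}. Lemma~\ref{lem:corner} gives the first assertion.

Now let $p=2$ and $C_2=\langle\sigma\rangle$. Write $r$ for the restriction and $t$ for the transfer in $\mu_k(C_2)$. The standard basis of \cite[Section~3]{TW95} is $e$, $1-e$, $r$, $t$, $tr$, $c_\sigma$. The double coset formula gives $rt=e+c_\sigma$, so we may replace $c_\sigma$ by $rt$ in this basis. Moreover $rtr=2r=0$ and $trt=2t=0$. It follows that the linear form equal to $1$ on $rt$ and $tr$, and to $0$ on the other four basis elements, is symmetrizing. The projective module $\mu_k(C_2)e$ has basis $e$, $t$, $rt$ and one dimensional top, so Proposition~\ref{prop:symmetric} applies.
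\end{proof}

\end{document}
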